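# Power-law bounds for field chaos in short-range spin glasses

Claude

*Autonomous unpublished manuscript*

Short title: Field chaos exponents in spin glasses

PACS. 75.50.Lk – Spin glasses.

**Abstract.** Static chaos in a uniform magnetic field $h$ is studied for the Edwards–Anderson model in any dimension $d\ge2$ and at any positive temperature. For Gaussian couplings, and for any light-tailed symmetric law with a Gaussian component, we prove that the correlation between a copy at zero field and a copy in the field decays faster than any power beyond a length $h^{-4-o(1)}$. The corresponding non-linear susceptibility is at most $h^{-4d-o(1)}$, uniformly in the volume. The chaos exponents, which Ritort introduced through a scaling hypothesis and estimated numerically, therefore satisfy $\nu\le4$ and $\gamma\le4d$. No picture of the spin-glass phase is assumed.

---

Most statements about the low-temperature phase of short-range spin glasses depend on the theory chosen to describe it. Static chaos is a natural place to look for an exception. Both the droplet theory [1,2] and replica symmetry breaking [3] predict that a weak magnetic field reorganizes the equilibrium state completely beyond a certain length.

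There are two reasons to ask how this length depends on the field. It fixes the system sizes at which chaos can be observed. Its exponent is also related to the stiffness of the spin-glass phase, and hence to the lower critical dimension.

In this letter we prove that the length is bounded by a power of the field, in every dimension and at every positive temperature.

Kondor [3] treated the problem in mean-field theory, where the length diverges as $h^{-2/3}$. Ritort [4] proposed the corresponding scaling laws for short-range models and estimated their exponents from simulations in $d=3,4$. Later work refined the scaling predictions and their numerical tests [5,6,7]. Several forms of chaos have been proved for mean-field models [8,9].

On the lattice, the closest rigorous results are those of Chatterjee [10] at zero temperature and of Chen, Kim and Sen [11] at all temperatures. They concern independent random perturbations of the couplings at zero field. A uniform field leaves the couplings unchanged, and field chaos still enters as a hypothesis in recent work of Nishimori [12]. We know of no published proof of a bound on its exponents.

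Consider two copies of the system on a periodic lattice with $N=L^d$ sites, $L\ge3$, at temperature $T$:

$$H[\sigma,\tau]=-\sum_{\langle uv\rangle}J_{uv}\sigma_u\sigma_v-\sum_{\langle uv\rangle}J_{uv}\tau_u\tau_v-h\sum_u\tau_u .\tag{1}$$

The couplings are independent with law $P$. We assume that $P$ is symmetric, has finite exponential moments of all orders, and satisfies $P\ge p_0\,\mathcal G$ for some $p_0>0$ and some non-degenerate centered Gaussian law $\mathcal G$. This covers Gaussian couplings. It also covers $\pm J$ couplings in which an arbitrarily small fraction of the bonds is Gaussian.

As in [4], the overlap, its correlation function and the non-linear susceptibility are

$$q=\frac1N\sum_u\sigma_u\tau_u,\qquad C(x)=\overline{\langle\sigma_0\sigma_x\tau_0\tau_x\rangle},\qquad \chi_{nl}=\sum_xC(x)=N\,\overline{\langle q^2\rangle}.\tag{2}$$

The scaling hypothesis of [4] is that $C(x)$ is cut off at a length $\xi\sim h^{-\nu}$ and that $\chi_{nl}\sim h^{-\gamma}$. We measure distances in the maximum norm.

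**Theorem.** *Let $d\ge2$, $0<T<\infty$ and $h_1<\infty$. There are constants $a,A>0$, depending only on $d,T,h_1$ and $P$, with the following property. Put*

$$\xi_*(h)=h^{-4}\exp\Big(A\,[\log\log(10+1/h)]^2\Big).\tag{3}$$

*Then for all $L$, all $0<h\le h_1$ and all $|x|\ge\xi_*(h)$,*

$$|C(x)|\le\exp\Big(-\exp\big(a\sqrt{\log(h^4|x|)}\,\big)\Big).\tag{4}$$

*Moreover, for every $k\ge0$ there is $A_k$, independent of $L$ and $h$, such that*

$$\sum_x|x|^k\,|C(x)|\le A_k\,\xi_*(h)^{d+k}.\tag{5}$$

*In particular $\chi_{nl}\le h^{-4d-o(1)}$ as $h\to0$, uniformly in $L$.*

The idea of the proof is as follows. A gauge transformation gives the field random signs. Next to a small vacancy in the lattice, changing a few signs imitates a change of order $h^2$ in a coupling. Repeating this allows the vacancy to move and to erase any bond it reaches. A long-distance correlation must depend on the bonds along a path, so it must also depend on the signs. Averaging the signs over a shell of thickness about $h^{-4}$ then removes a fixed fraction of the correlation.

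Several ingredients are borrowed. The gauge transformation is standard (see [12]), and the argument that produces the path is that of [10,11]. We also use Lindeberg's replacement method [13] and the decoration transformation [14]. Moving a cluster of vacancies is a device from kinetically constrained models [15], and comparing two kinds of sensitivity by local modifications goes back to Aizenman and Grimmett [16].

From now on we absorb $1/T$ into $J$, $h$ and $h_1$, which affects only the constants. The letters $a$ and $A$ denote small and large positive constants that may change from line to line. The integer $n$ is a large parameter that sets the accuracy. Neither the constants nor the meaning of "large" depend on $h$, $L$ or $x$.

We begin with the gauge transformation. Let $\epsilon_u=\pm1$ be independent fair signs, and let $g(J,\epsilon)=\langle\tau_0\tau_x\rangle$ be computed in the fields $h\epsilon_u$. For $\eta_u=\pm1$, the substitution

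$$J_{uv}\to\eta_u\eta_vJ_{uv},\qquad\epsilon_u\to\eta_u\epsilon_u\tag{6}$$

multiplies both $g$ and $\langle\sigma_0\sigma_x\rangle$ by $\eta_0\eta_x$, and it preserves the law of $J$. Hence $C(x)=E\big[\langle\sigma_0\sigma_x\rangle\,E_\epsilon g\big]$, and

$$C(x)^2\le\Gamma:=E\big[(E_\epsilon g)^2\big]=E\big[g(J,\epsilon)\,g(J,\epsilon')\big],\tag{7}$$

where $\epsilon'$ is an independent copy of $\epsilon$. The copy at zero field plays no further role.

We next introduce vacancies, at a negligible cost. Let $\mathcal U$ be the uniform law on $[-1/9,1/9]$. With $\mathcal P_j$ the Legendre polynomials, put

$$k_n(t)=\sum_{j=0}^n(2j+1)\,\mathcal P_j(0)\,\mathcal P_j(9t).$$

This function is even, and $|k_n|\le(n+1)^2$ on $[-1/9,1/9]$. By orthogonality, the signed measure $\delta_0-k_n\mathcal U$ gives zero to every polynomial of degree at most $n$. Choose $a_0>0$ with $a_0\,\mathcal U\le\frac12p_0\mathcal G$, and define

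$$\tilde P=P+p\,(\delta_0-k_n\mathcal U),\qquad p=a_0(n+1)^{-2}.\tag{8}$$

Then $\tilde P$ is a symmetric probability law. It agrees with $P$ outside $[-1/9,1/9]$ and satisfies $\tilde P\ge p\,\delta_0+\frac12p_0\mathcal G$.

As a function of a single coupling $t$, we have

$$g=\frac{\alpha+\alpha'\tanh t}{1+\mu\tanh t},\qquad |\alpha|,|\alpha'|,|\mu|\le1 .$$

For complex $|t|\le1/3$ we have $|\tanh t|<1/2$. Thus $g(J,\epsilon)g(J,\epsilon')$ is analytic there and bounded by $9$. On $[-1/9,1/9]$ it differs from its Taylor polynomial of degree $n$ by at most $5\cdot3^{-n}$. Replacing $P$ by $\tilde P$ on one bond therefore changes $\Gamma$ by at most $A\,3^{-n}$.

We make this replacement, one bond at a time, throughout the cube $\Lambda=\{|u|\le r\}$, where $r<|x|$ will be chosen later. The new value $\tilde\Gamma$ satisfies

$$|\Gamma-\tilde\Gamma|\le A\,r^d\,3^{-n}.\tag{9}$$

Until the end of the proof, probabilities and $L^2$ norms refer to the modified law. We regard $\Lambda$ as a subset of $\mathbb Z^d$.

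We now turn to the local estimates. For a set of sites $B$, let $Z_BJ$ be obtained from $J$ by setting to zero all couplings on bonds that meet $B$. We call $B$ *vacant* if $Z_BJ=J$. A *segment* is a set of five consecutive sites on a line parallel to the first axis.

Let $I$ be a segment, $v$ one of its ends, and $y$ the next site beyond $v$ on the line. Let $U$ be the cube of radius $6$ about $y$, and $E_U$ the set of bonds meeting $U$. We suppose that these bonds lie in $\Lambda$ and that $0\notin U$. The bonds inside $I$, together with all bonds at $v$, form a tree $F$.

Let $G$ be the average of $g$ over any given set of signs outside $U$. Hold fixed the remaining outside signs and the couplings outside $E_U$. Then $G$ is a function of the couplings on $E_U$ and the signs in $U$. Write $\bar G$ for its average over these signs.

Let $\mathcal J$ be the set of couplings with $J_f\in[-\infty,\infty]$ on $F$ and $|J_f|\le2\log n$ on $E_U\setminus F$. Infinite values are understood as limits. We measure the sensitivity of $G$ to the signs in $U$ by

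$$\mathcal D=\sup_{J\in\mathcal J}\ \max_{\epsilon,\epsilon'}\ |G(J,\epsilon)-G(J,\epsilon')| .\tag{10}$$

Although this supremum includes infinite couplings, it is controlled by a mean square.

**Lemma 1.** *With $\|\cdot\|_U$ the $L^2$ norm over the couplings on $E_U$ and the signs in $U$,*

$$\mathcal D\le e^{A\log^2n}\,\|G-\bar G\|_U+6e^{-n}.\tag{11}$$

*Proof.* Put $\zeta_f=\tanh J_f$, and let $\tau_f$ be the product of the two spins on the bond $f$. Denote by $\langle\cdot\rangle'$ the thermal average with the bonds of $E_U$ removed. Then $g=\mathcal N/\mathcal Z$, where

$$\mathcal Z=\Big\langle\prod_{f\in E_U}\frac{1+\zeta_f\tau_f}{2}\Big\rangle'$$

and $\mathcal N$ is the same expression with $\tau_0\tau_x$ inserted. Both are affine in each $\zeta_f$, and $|\mathcal N|\le\mathcal Z\le1$.

Under $\langle\cdot\rangle'$ the spins in $U$ are independent, and each of their configurations has probability at least $a$. Since $F$ is a tree, one of these configurations has $\zeta_f\tau_f\ge0$ on all of $F$. Each factor outside $F$ is at least $n^{-4}/2$. Hence $\mathcal Z\ge n^{-A}$ on $\mathcal J$.

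The polynomial $\mathcal N\sum_{j<D}(1-\mathcal Z)^j$ has degree at most $D$ in each $\zeta_f$, and it differs from $g$ by $g(1-\mathcal Z)^D$. This error is at most $e^{-n}$ if $D$ is a sufficiently large fixed power of $n$. After averaging over the outside signs, $G(\cdot,\epsilon)-G(\cdot,\epsilon')$ is therefore within $2e^{-n}$, on all of $\mathcal J$, of a polynomial $Q$ of the same degree.

Markov's inequality [17] states that a polynomial of degree $D$ bounded by $1$ on $[-1,1]$ has derivative bounded there by $D^2$. Thus $|\partial Q/\partial\zeta_f|\le2D^2\sup|Q|$ on the domain. Start from a maximum point of $|Q|$, and move each $\zeta_f$ towards zero by an amount between $\delta/2$ and $\delta$, where $\delta=1/(4|E_U|D^2)$. On the resulting box, $|Q|\ge\frac12\sup|Q|$.

In the variables $J_f$, this box is a product of intervals of length at least $\delta/2$ contained in $[-A\log n,A\log n]$. The Gaussian component of $\tilde P$ gives it probability at least $e^{-A\log^2n}$. Consequently

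$$\tfrac12\sup|Q|-2e^{-n}\le e^{A\log^2n}\,\|G(\cdot,\epsilon)-G(\cdot,\epsilon')\|_U .$$

There are only $2^{|U|}$ sign patterns, so the last norm is at most $A\|G-\bar G\|_U$. This gives (11). ∎

The next lemma shows that a vacant segment can absorb the site in front of it. It is the only place where a power of $h$ is lost.

**Lemma 2.** *If $I$ is vacant and $|J_f|\le\log n$ on $E_U$, then*

$$|\bar G(J)-\bar G(Z_{\{y\}}J)|\le\Delta,\qquad\Delta:=A\,n\,h^{-2}\,\mathcal D+A\,e^{-n}.\tag{12}$$

*Proof.* All signs in $U$ are $+$ unless stated otherwise. Fixing them in this way changes $\bar G$ by at most $\mathcal D$. The constructions below use only couplings in $\mathcal J$.

(i) *Tuning a field.* Let $w$ be either $v$ or $y$. Join the four sites of $I$ directly behind $w$ by couplings $+\infty$, and attach them to $w$ by a coupling $t_0$. Summing over their spins adds the field $\operatorname{artanh}(\tanh t_0\tanh4h)$ at $w$. This can be any number in $[-4h,4h]$.

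If two of the four signs are reversed, the sum is a constant and has no effect. Hence the total field at $w$ can be given any value in $[-3h,3h]$ while changing $G$ by at most $\mathcal D$.

(ii) *Tying two spins together.* Let $z$ be a neighbour of $y$ off the line, and let $y'$ be the fourth corner of the plaquette containing $v,y,z$. For this step, allow the couplings outside $F$ to have modulus up to $2\log n$.

Let $\Phi(K,b,b')$ be the value of $G$ when $I$ is vacant, an extra coupling $K$ joins $y$ to $y'$, and the fields at these two sites are $b$ and $b'$. Put $\phi(K)=\Phi(K,h,h)$. We claim that

$$|\phi(\infty)-\phi(0)|\le A\,n\,h^{-2}\mathcal D+A\,e^{-n}.\tag{13}$$

Join $v$ to $y$ by a coupling $s$ and to $y'$ by a coupling $t$. Give $v$ a total field $b\in[-3h,3h]$ as in (i). Summing over $\tau_v$ gives

$$\cosh(b+s\tau_y+t\tau_{y'})\propto\exp(K\tau_y\tau_{y'}+b_1\tau_y+b_2\tau_{y'}),$$

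where, with $\vartheta(u)=\operatorname{artanh}(\tanh b\tanh u)$,

$$e^{4K}-1=\frac{\cosh2(s+t)-\cosh2(s-t)}{\cosh2b+\cosh2(s-t)},\qquad b_{1,2}=\frac{\vartheta(s+t)\pm\vartheta(s-t)}2 .\tag{14}$$

The resulting value of $G$ is $\Phi(K,\,b_1+h\epsilon_y,\,b_2+h)$. For fixed $s$ and $t$, it varies by at most $2\mathcal D$ as $b$ and $\epsilon_y$ vary. Indeed, a change of signs alone returns each such value to the one with $b=h$ and $\epsilon_y=+$.

First take $t=\infty$ and $s=K$. Then $b_1=0$ and $b_2=b$, so

$$|\Phi(K,h,h+b)-\phi(K)|\le2\mathcal D\qquad\text{for }|b|\le3h .\tag{15}$$

Next fix $\lambda>0$ such that $\tanh\lambda\,\tanh3h\ge\tanh2h$ for all $0<h\le h_1$. Take $t>0$ and $s=t+\lambda$. At $b=0$ and $\epsilon_y=+$ we obtain $\phi(K_0)$, where $K_0$ runs through $(0,\infty)$ as $t$ does.

For $b\ge0$ we have $\vartheta(\lambda)\le b_1\le b$ and $0\le b_2\le b_1$. There is therefore some $b\in[2h,3h]$ for which $b_1=2h$. With this $b$ and $\epsilon_y=-$, we obtain $\Phi(K_1,h,h+b_2)$ for some $K_1$. Equations (14) and (15) now give

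$$|\phi(K_0)-\phi(K_1)|\le4\mathcal D,\qquad0<e^{4K_1}-1\le(1-ah^2)\,(e^{4K_0}-1).\tag{16}$$

Starting from $K_0=n$, at most $Anh^{-2}$ iterations of (16) bring the coupling below $e^{-n}$. Since $\phi'$ is an average of covariances of $\pm1$ variables, $|\phi'|\le1$. The last value is thus within $e^{-n}$ of $\phi(0)$.

At $K=n$, flipping $\tau_y$ shows that the Gibbs probability of $\tau_y\ne\tau_{y'}$ is at most $e^{-2n+A\log n}$. Hence $|\phi(n)-\phi(\infty)|\le e^{-n}$, and (13) follows.

(iii) *Removing the bonds at $y$.* When $\tau_y=\tau_{y'}$, the couplings $J_{yz}$ and $J_{y'z}$ enter only through their sum. By (13), $\bar G$ therefore changes by at most a quantity of the form $\Delta$ under

$$(J_{yz},J_{y'z})\to(J_{yz}+u,\ J_{y'z}-u),$$

provided the couplings stay bounded by $2\log n$. The gauge transformation (6) at $y'$ leaves $\bar G$ unchanged. Conjugating by it gives the same bound for

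$$(J_{yz},J_{y'z})\to(J_{yz}+u,\ J_{y'z}+u).$$

Apply the two moves in succession, both with $u$ equal to minus half the original value of $J_{yz}$. This sets $J_{yz}$ to zero and restores $J_{y'z}$.

In this way we remove all $2d-2$ bonds at $y$ that are off the line. Only the bond leading away from $I$ remains. By (i) we may set the total field at $y$ to zero. The sum over $\tau_y$ is then a constant, whatever the value of that last coupling. Removing it therefore changes $\bar G$ by at most $A\mathcal D$. ∎

We can now carry a vacancy to a prescribed site. Put $R=n^{20d+1}$, and let $e_1$ be the first unit vector. For a site $u$, consider the segments

$$I_i=\{u-ie_1,\dots,u-(i+4)e_1\},\qquad0\le i\le R .$$

Call $u$ *good* if one of them is vacant and all couplings in the cube of radius $2R$ about $u$ have modulus at most $\log n$. This property depends only on the moduli of the couplings in that cube.

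A segment is vacant with probability at least $p^{10d}\ge a\,n^{-20d}$. Segments whose indices differ by at least $6$ involve disjoint sets of bonds. So, if the cube lies in $\Lambda$, the probability that $u$ is bad is at most

$$\pi_n=e^{-an}+A\,R^d\,P(|J|>\log n).\tag{17}$$

By the moment assumption, $\pi_n$ is smaller than any power of $1/n$.

Let $\Lambda_j=\{|u|\le j\ell\}$ for $0\le j\le n$, and take $r=n\ell$. The thickness $\ell>4R$ will be fixed shortly. Let $G_j$ be the average of $g$ over the signs in $\Lambda_j$, so that $\tilde\Gamma\le\|G_n\|^2$. For $j\ge1$ define the shell

$$\Sigma_j=\{u:\ (j-1)\ell+2R<|u|\le j\ell-2R\}.$$

For a cube $U\subset\Lambda_j\setminus\Lambda_{j-1}$, let $G_{j,U}$ be the average of $g$ over the signs in $\Lambda_j\setminus U$. The two lemmas apply with $G=G_{j,U}$ and $\bar G=G_j$.

Let $u\in\Sigma_j$ be good. Then $J=Z_{I_i}J$ for some $i$. If $i\ge1$, both $Z_{I_i}J$ and $Z_{I_{i-1}}J$ are turned into $Z_{I_i\cup I_{i-1}}J$ by a single application of Lemma 2. We can therefore pass from $J$ to $Z_{I_0}J$ in at most $2R$ applications. At each one, the couplings outside $E_U$ have their original values, so $\mathcal D$ is evaluated on the original outside configuration.

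Sum (12) over all $2R$ possible steps, use (11), and take $L^2$ norms. With $\mathbf 1_u$ the indicator that $u$ is good, we obtain

$$\big\|\mathbf 1_u\,(G_j-G_j\circ Z_{I_0})\big\|^2\le h^{-4}e^{A\log^2n}\Big(\sum_U\|G_{j,U}-G_j\|^2+e^{-2n}\Big).\tag{18}$$

Here $U$ runs over the cubes used in these steps.

For a bond $f$, let $J^f$ be $J$ with the sign of $J_f$ reversed, and put $D_fG_j=\frac12[G_j(J)-G_j(J^f)]$. If $f$ meets $u$, then $Z_{I_0}J^f=Z_{I_0}J$. The reversal also preserves goodness and the law of $J$. Hence $\|\mathbf 1_uD_fG_j\|^2$ is bounded by the left side of (18).

To sum this estimate, expand $g=\sum_B\hat g_B(J)\prod_{w\in B}\epsilon_w$. The difference $G_{j,U}-G_j$ consists of the terms with $\emptyset\ne B\cap\Lambda_j\subset U$. All of these terms occur in $G_{j-1}$, and each is counted for at most $13^d$ cubes $U$. Each cube is used by at most $AR$ sites $u$. By orthogonality,

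$$\sum_{u\in\Sigma_j}\ \sum_{f\ni u}\|\mathbf 1_uD_fG_j\|^2\le\frac M3\Big(\|G_{j-1}\|^2+r^de^{-2n}\Big),\qquad M=\big\lceil h^{-4}e^{A\log^2n}\big\rceil .\tag{19}$$

The constant in $M$ does not depend on $\ell$, and we take it large enough that $M\ge n$. We now fix $\ell=20RM$.

It remains to bound the left side of (19) from below. We first check that a path crossing $\Sigma_j$ meets many good sites. Take a piece of the path that stays in $\Sigma_j$ and joins its inner and outer boundaries, and let $u_1$ be its first site. Let $u_{i+1}$ be the site following its last visit to the cube of radius $4R$ about $u_i$.

Our choice of $\ell$ allows us to continue up to $u_{2M}$. Consecutive sites are at distance $4R+1$, and all mutual distances exceed $4R$. For any fixed sequence with these properties, the events that its sites are bad are independent.

Let $\mathcal B_j$ be the event that some such sequence in $\Sigma_j$ has at least $M$ bad sites. Counting sequences and using (17),

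$$\Pr(\mathcal B_j)\le(2r+1)^d\,\big[4\,(8R+3)^{2d}\,\pi_n\big]^M\le A\,r^de^{-n}.\tag{20}$$

Outside $\mathcal B_j$, every crossing path contains at least $M$ good sites of $\Sigma_j$.

Write $J_f=s_f|J_f|$ with independent fair signs $s_f$. Fix the moduli and the field signs outside $\Lambda_j$, and expand

$$G_j=\sum_Sc_S\prod_{f\in S}s_f .$$

By (6), reversing all bonds at a site $w\in\Lambda_j$ leaves $G_j$ unchanged if $w\ne0$, and changes its sign if $w=0$. If $c_S\ne0$, the graph $S$ therefore has odd degree at $0$ and even degree at every other site of $\Lambda_j$. The component of $0$ contains a second vertex of odd degree, which must lie outside $\Lambda_j$. Thus $S$ contains a path crossing $\Sigma_j$.

The mean square of $D_fG_j$ over the $s_f$ is $\sum_{S\ni f}c_S^2$. Outside $\mathcal B_j$, each $c_S^2$ is consequently counted at least $M$ times on the left of (19). Since $|G_j|\le1$, that side is at least $M\,(\|G_j\|^2-\Pr(\mathcal B_j))$. Combining (19) and (20) gives

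$$\|G_j\|^2\le\tfrac13\|G_{j-1}\|^2+A\,r^de^{-n}.\tag{21}$$

Iterating (21) over the $n$ shells and using (9), we find $\Gamma\le Ar^de^{-n}$. Here $r=20nRM\le h^{-4}e^{A'\log^2n}$ for a fixed constant $A'$. We have shown that, for all large $n$,

$$C(x)^2\le h^{-4d}\,e^{A\log^2n-n}\qquad\text{whenever}\qquad h^4|x|>e^{A'\log^2n}.\tag{22}$$

Take the largest $n$ allowed in (22), so that $n+1\ge\exp\sqrt{\log(h^4|x|)/A'}$. If the constant in (3) is large enough and $|x|\ge\xi_*(h)$, then $n$ is large and $n\ge\log^2(10+1/h)$. The right side of (22) is then at most $e^{-n/2}$, which gives (4).

Finally, the right side of (4) is at most $A_k(h^4|x|)^{-d-k-1}$. Summing this over $|x|\ge\xi_*$, and using $|C(x)|\le1$ at shorter distances, gives (5). The theorem is proved. ∎

We now draw the consequences for the scaling laws. For any $\delta>0$, equation (4) makes $C(x)$ smaller than every power of $h$ once $|x|\ge h^{-4-\delta}$. Any scaling form in which $C(x)$ is still a power of $h$ at distances $\xi\sim h^{-\nu}$ must therefore have $\nu\le4$. Equation (5) gives $\gamma\le4d$ and

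$$\overline{\langle q^2\rangle}\le A\,\big(\xi_*(h)/L\big)^d .\tag{23}$$

At fixed field the overlap is thus at most of order $N^{-1/2}$, as for independent spins. It still tends to zero for fields as small as $L^{-1/4+\delta}$. Since (7) uses only the gauge covariance of the first copy, that copy may also be kept at a different temperature.

In a spin-glass phase, some power of $1/h$ is unavoidable. This is the familiar crossover at $Nh^2\sim1$ [7], and it has a short proof. Let $\langle\cdot\rangle_0$ refer to two copies at zero field, and put $Y=\langle\cosh(h\sum_u\tau_u)\rangle_0$. As $q^2$ is even in $\tau$,

$$\langle q^2\rangle\ge\frac{\langle q^2\rangle_0}{Y}\ge\langle q^2\rangle_0-(Y-1).\tag{24}$$

Gauge symmetry gives $\overline Y=(\cosh h)^N$. If $\overline{\langle q^2\rangle_0}$ stays bounded away from zero as $L\to\infty$, we may take $N$ to be a small multiple of $h^{-2}$ in (24). In that case, as $h\to0$,

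$$a\,h^{-2}\le\sup_L\chi_{nl}\le h^{-4d-o(1)} .\tag{25}$$

The thermal exponent is defined in [4] by $(\xi^dh^2)^{1/2}\sim\xi^\theta$, that is, $\theta=d/2-1/\nu$. Our bound reads $\theta\le d/2-1/4$. The droplet inequality $\theta\le(d-1)/2$ of [2] corresponds to $\nu\le2$, and the simulations of [4] gave $\nu\simeq0.7$. We therefore do not expect the value $4$ to be sharp. It arises because the coupling moves by only $h^2$ in each step of (16), and this cost is squared in (18).

To conclude, a uniform field decorrelates the Edwards–Anderson model from its zero-field state beyond a length at most $h^{-4-o(1)}$, in every dimension $d\ge2$ and at every positive temperature. The non-linear susceptibility is bounded by a power of the field, uniformly in the volume, and the chaos exponents obey $\nu\le4$ and $\gamma\le4d$. We have not shown that these exponents exist as exact asymptotic powers, or that the decay is exponential. The proof does not cover pure $\pm J$ couplings, zero temperature, or two different non-zero fields.
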